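\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\bdy}{\partial}

\title[Geometric triangulations and infinite volume]{Geometric triangulations and infinite volume hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

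\begin{abstract}
Ge recently proved that every cusped hyperbolic 3-manifold can be cut into non-degenerate ideal tetrahedra, by an argument particular to dimension three. We prove that in every dimension, every geometrically finite hyperbolic manifold of infinite volume has such a geometric triangulation. In finite volume the problem remains open in dimensions four and higher. There we show that the non-ideal vertices of a geodesic triangulation can be placed arbitrarily deep in one cusp, and that some finite cover has infinitely many geometric triangulations.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $M=\HH^n/\Gamma$ be a complete hyperbolic manifold, not necessarily orientable, with $n\geq 2$. A \emph{geodesic triangulation} of $M$ is a $\Gamma$-invariant collection of non-degenerate geodesic $n$-simplices, with vertices in $\HH^n\cup\bdy\HH^n$, that cover $\HH^n$, intersect one another in common faces, and are locally finite in $\HH^n$. It is \emph{embedded} if the vertices of each simplex lie in distinct $\Gamma$-orbits.

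A \emph{geometric triangulation} is a geodesic triangulation all of whose vertices are ideal. Whether every cusped hyperbolic 3-manifold has one was a long-standing question. Ham and Purcell answered it for sufficiently highly twisted links~\cite{HamPurcell}, and Ge has now answered it for all cusped 3-manifolds of finite volume~\cite{Ge}. Ge's proof is a dimension count that rests on Euler's formula for 3-dimensional polytopes, and it does not apply when $n\geq4$. In those dimensions, the only general existence theorem we know is that of Luo, Schleimer and Tillmann, which passes to a finite cover~\cite{LST}.

In this paper, we prove an existence theorem that holds in every dimension and needs no cover. To state it, we recall some terminology.

Write $\Lambda\subset\bdy\HH^n$ for the limit set of $\Gamma$, and $\Omega$ for its complement. The quotient $\Omega/\Gamma$ is the \emph{conformal boundary} of $M$. The manifold is \emph{geometrically finite} if every limit point is conical or bounded parabolic; see Section~\ref{Sec:Cusps}. Examples include convex cocompact manifolds, such as Schottky and quasi-Fuchsian manifolds, and the manifolds obtained by attaching funnels to finite volume manifolds with geodesic boundary. Cusps of every rank are allowed.

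Our main result is the following.

\begin{named}{Theorem~\ref{Thm:Main}}
Let $M$ be a geometrically finite hyperbolic $n$-manifold of infinite volume. Then $M$ admits an embedded geometric triangulation, each of whose vertices is a cusp or a point of the conformal boundary. Any given point of the conformal boundary may be taken to be a vertex, so there are uncountably many such triangulations.
\end{named}

The proof starts from the convex hull construction of Epstein and Penner~\cite{EpsteinPenner}, which produces ideal polytopes. These can be triangulated compatibly if no polytope has two vertices in the same orbit. In dual terms, no Voronoi region should touch itself. Luo, Schleimer and Tillmann arrange this by unwrapping the manifold. We arrange it by making the Voronoi regions thin. If the vertices sample a \emph{smooth} family of horoballs finely enough, then each region is squeezed towards a geodesic, and distance to the corresponding horoball is injective along that geodesic. Thus a region cannot touch itself, however far it runs through the manifold. No genericity is needed, and the geometry of the convex core plays no role.

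Some hypothesis like geometric finiteness is necessary. When $\Gamma$ is non-elementary and the conformal boundary is compact and non-empty, a geometric triangulation with all vertices in $\Omega$ exists exactly when $\Gamma$ is convex cocompact; this is Proposition~\ref{Prop:Converse}.

A manifold of finite volume has no smooth family of ideal points to sample, and we have not been able to decide whether every cusped manifold of finite volume and dimension $n\geq4$ has a geometric triangulation. We prove two results in that direction. The first confines all the non-ideal vertices to a hypersurface.

\begin{named}{Theorem~\ref{Thm:Hypersurface}}
Let $M$ be a hyperbolic $n$-manifold of finite volume, closed or cusped. Let $\Sigma$ be a non-empty compact smooth hypersurface that is the boundary of a codimension zero submanifold of $M$. Then $M$ admits an embedded geodesic triangulation with finitely many simplices, whose vertices are the cusps of $M$ and finitely many points of $\Sigma$.
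\end{named}

For example, $\Sigma$ may be an arbitrarily small sphere, or a horospherical cross-section arbitrarily far out in one cusp.

Futer, Hamilton and Hoffman conjectured that every cusped hyperbolic 3-manifold has infinitely many geometric triangulations, and proved that this holds in a finite cover~\cite{FHH}. We do not settle their conjecture, but we extend their virtual statement to all dimensions.

\begin{named}{Theorem~\ref{Thm:Virtual}}
Let $M$ be a cusped hyperbolic $n$-manifold of finite volume, with $n\geq3$. Then some finite cover of $M$ admits geometric triangulations with arbitrarily large finite numbers of simplices.
\end{named}

\subsection{More on geometric triangulations}

Before Ge's theorem, geometric triangulations were built for particular families. These include punctured torus bundles and 2-bridge links~\cite{GueritaudFuter}, and long Dehn fillings satisfying a genericity condition~\cite{GueritaudSchleimer}, on which the work of Ham and Purcell is based. For closed 3-manifolds one may spin ideal tetrahedra about a closed geodesic, but Futer, Purcell and Schleimer have shown that for some geodesics this cannot be done with positive tetrahedra~\cite{FPS}. If finite vertices may be spread throughout the manifold, then geodesic triangulations exist in all dimensions, even with bounds on their shapes~\cite{Breslin}.

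Earlier work in infinite volume concerns dimension three. Akiyoshi and Sakuma studied the Epstein--Penner construction in this setting~\cite{AkiyoshiSakuma}, and Gu\'eritaud triangulated the interiors of convex cores of punctured torus groups~\cite{GueritaudCores}. Schlenker considered manifolds with ideal polyhedral boundary, and triangulated them after passing to a finite cover~\cite{Schlenker}. In dimension three, Ge's subdivision theorem could be used in place of our thin regions, though it would not give embedded simplices. The main content of Theorem~\ref{Thm:Main} lies in the higher dimensions.

Several of our tools are borrowed. Section~\ref{Sec:Hulls} is the Epstein--Penner argument in the generality we need; N\"a\"at\"anen and Penner used it with finite vertices~\cite{NaatanenPenner}. Triangulating by an order on the orbits of vertices is taken from~\cite{LST}. The first manifold known to have infinitely many geometric triangulations was found by Dadd and Duan~\cite{DaddDuan}. As in~\cite{FHH}, our infinite family comes from layering simplices into a cusp. We replace the Farey graph used there by a degenerating path of quadratic forms, in the spirit of Voronoi's reduction theory.

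\subsection{Organisation}
Sections~\ref{Sec:Hulls} through~\ref{Sec:Infinite} contain the proof of Theorem~\ref{Thm:Main}. We set up convex hulls in Section~\ref{Sec:Hulls}, deal with cusps in Section~\ref{Sec:Cusps}, construct thin regions in Section~\ref{Sec:Thin}, and assemble the pieces in Section~\ref{Sec:Infinite}. Theorem~\ref{Thm:Hypersurface} is proved in Section~\ref{Sec:Hypersurface}, and Theorem~\ref{Thm:Virtual} in Section~\ref{Sec:Layering}.

\section{Convex hulls}\label{Sec:Hulls}

In this section, we reduce the construction of a triangulation to the choice of a suitable set of vectors in Minkowski space.

Give $\RR^{n+1}$ the form $x\cdot y=x_0y_0-x_1y_1-\dots-x_ny_n$. Let $C$ be the open cone of vectors with $x\cdot x>0$ and $x_0>0$, let $L=\bdy C-\{0\}$, and let $\HH^n=\{x\in C: x\cdot x=1\}$. Fix a basepoint $o\in\HH^n$. A non-zero vector $x\in\overline C$ determines a point $[x]\in\HH^n\cup\bdy\HH^n$, and we write $\hat x=x/x_0$. Convex hulls of points correspond to cones spanned by vectors.

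For non-zero $x,y\in\overline C$ we have $x\cdot y\geq0$, with equality only for proportional null vectors. Conversely, if $x\cdot p\geq0$ for all $p\in L$, then $x\in\overline C$. For $x,y\in\HH^n$ we have $x\cdot y=\cosh d(x,y)$. A vector $v\in L$ determines the horoball $\{x\in\HH^n:x\cdot v\leq1\}$. We call a set of vectors \emph{discrete} if each of its bounded subsets is finite.

We begin with a standard lemma on regular subdivisions, which will be used twice.

\begin{lemma}\label{Lem:Contact}
Let $A\subset\RR^{n+1}$ and $h\colon A\to\RR$. Let $E$ be the set of linear functionals $f$ with $f\leq h$ on $A$. For $f\in E$, define the \emph{contact set} $A_f=\{a\in A:f(a)=h(a)\}$. Suppose that each $f\in E$ has a neighbourhood, in the space of all functionals, throughout which all but finitely many of the inequalities defining $E$ hold strictly. Then for $f,f'\in E$ the following hold.
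\begin{enumerate}
\item A vector $y$ lies in $\cone(A_f)$ if and only if $f$ maximises the value at $y$ among elements of $E$.
\item The intersection $\cone(A_f)\cap\cone(A_{f'})$ is a face of both cones.
\item Contact sets are finite, and a compact subset of $E$ gives only finitely many of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (3) is immediate from the hypothesis. Suppose $y=\sum c_aa$, with $a\in A_f$ and $c_a>0$. Then $f'(y)\leq\sum c_ah(a)=f(y)$, with equality exactly when every $a$ in the sum lies in $A_{f'}$. This gives one direction of (1). It also shows that the intersection in (2) is the subset of $\cone(A_f)$ where the non-negative function $f-f'$ vanishes, which is a face.

Finally, suppose $y\notin\cone(A_f)$. There is a functional $k$ with $k\leq0$ on $A_f$ and $k(y)>0$. By hypothesis, $f+\delta k\in E$ for small $\delta>0$, so $f$ is not maximal at $y$.
\end{proof}

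Next recall the \emph{pulling triangulation} of a convex polytope whose vertices are ordered. By induction on dimension, triangulate the faces that miss the first vertex, then cone them to that vertex. The result has no new vertices and no degenerate simplices, and it restricts to the pulling triangulation on each face; see~\cite[Chapter~4]{DRS}. Hence polytopes that meet in common faces are triangulated compatibly, provided their orders agree on those faces.

\begin{definition}\label{Def:Sites}
A \emph{system of sites} is a discrete, $\Gamma$-invariant set $V\subset L\cup\HH^n$ such that
\begin{equation}\label{Eqn:Inf}
\inf_{v\in V}p\cdot v=0
\end{equation}
for every $p\in L$. Set
\[ D(V)=\{x\in\RR^{n+1}:x\cdot v\geq1\text{ for all }v\in V\},\qquad V_x=\{v\in V:x\cdot v=1\}. \]
The \emph{cell} of $x\in D(V)$ is the convex hull of the points $[v]$ with $v\in V_x$. We say that $V$ is \emph{separated} if for every $x\in D(V)$, the elements of $V_x$ lie in distinct $\Gamma$-orbits.
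\end{definition}

The set $\{x\in D(V):x\cdot v=1\}$ projects to the Voronoi region of the site $v$.

\begin{proposition}\label{Prop:Sites}
Let $V$ be a system of sites.
\begin{enumerate}
\item The set $D(V)$ is contained in $C$.
\item The $n$-dimensional cells are finite-sided polytopes. They cover $\HH^n$, are locally finite, and meet in common faces.
\item For each $v\in V\cap L$, the point $[v]$ is a vertex of an $n$-dimensional cell.
\item If $V$ is separated, then the cells can be subdivided, without new vertices, to give an embedded geodesic triangulation of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D=D(V)$. By discreteness, $v_0$ is bounded away from zero on $V$. So for any $p\in L$, condition \eqref{Eqn:Inf} gives sites $v_i$ with $\hat v_i\to\hat p$. If $x\in D$, it follows that $x\cdot p\geq0$ for all $p\in L$, so $x\in\overline C$. By \eqref{Eqn:Inf} again, $x$ is neither null nor zero. This proves (1).

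If $x\in C$ and $x'$ is close to $x$, then $x'\cdot v\geq\frac12x\cdot v$ for all $v\in\overline C$. Only finitely many sites have $x\cdot v\leq2$. Thus Lemma~\ref{Lem:Contact} applies, with $A=V$, $h=-1$, and functionals $v\mapsto-x\cdot v$. The set $D$ is closed, and it contains a large multiple of $o$. For $y\in\HH^n$, the function $x\mapsto x\cdot y$ is proper on $\overline C$, so it attains its minimum on $D$. Hence $y$ lies in a cell. As $y$ varies over a compact set, the minimisers stay in a compact subset of $D$, so the cells are locally finite. The cells of lower dimension then have nowhere dense union, so those of dimension $n$ cover. This proves (2).

For (3), we may assume $v$ is the shortest site on its ray. Only finitely many other sites $w$ have $o\cdot w\leq o\cdot v$, and these have $v\cdot w>0$. So for large $t$, the vector $x=o+tv$ satisfies $x\cdot v\leq x\cdot w$ for all $w\in V$. Hence the closed convex set $\{x\in D:x\cdot v=1\}$ is non-empty. It contains no line, so it has an extreme point $x'$. The set $V_{x'}$ spans $\RR^{n+1}$, since otherwise $x'$ could be moved in two opposite directions within that set. The point $[v]$ is ideal, so it is a vertex of the cell of $x'$.

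For (4), note that an element of $V_x$ is always the shortest site on its ray. So if two vertices of a cell are in the same orbit, then so are the corresponding sites. If $V$ is separated, this does not happen. Choose a total order on the set of orbits of vertices. It orders the vertices of each cell, in a $\Gamma$-invariant way that is consistent on common faces. Take the pulling triangulations.
\end{proof}

\section{Limit points and cusps}\label{Sec:Cusps}

In this section, we choose sites that satisfy \eqref{Eqn:Inf} over the limit set, and we ensure that no cell has two vertices at cusps.

A limit point is \emph{conical} if infinitely many points of the orbit $\Gamma o$ lie within a bounded distance of a ray ending there. A parabolic fixed point $\xi$ is \emph{bounded} if its stabiliser acts cocompactly on $\Lambda-\{\xi\}$. The group $\Gamma$ always acts properly discontinuously on $\HH^n\cup\Omega$, and it acts freely there because it is torsion-free. We use the following standard facts, which can be found in~\cite{Bowditch}.

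\begin{theorem}\label{Thm:Bowditch}
Manifolds of finite volume are geometrically finite. If $M$ is geometrically finite, then it has finite volume exactly when $\Omega$ is empty. Moreover, there are finitely many orbits of parabolic fixed points, all are bounded, and there is a $\Gamma$-invariant family of pairwise disjoint horoballs, one centred at each.
\end{theorem}

Assume that $M$ is geometrically finite, and let $\Pi\subset L$ be the set of vectors defining such a family of horoballs. It is $\Gamma$-invariant, and it may be empty. For distinct $v,w\in\Pi$ we have
\begin{equation}\label{Eqn:Disjoint}
v\cdot w>2,
\end{equation}
since otherwise the point $[v+w]$ would lie in both horoballs. Two vectors close to the same point of $\bdy C$ have product close to zero, so $\Pi$ is discrete.

\begin{lemma}\label{Lem:Cusps}
Let $u\in\overline C$ be non-zero. For all sufficiently large $s$, the set $V_0=\Gamma u\cup s\Pi$ has the following properties.
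\begin{enumerate}
\item If $p\in L$ and $[p]\in\Lambda$, then $\inf_{v\in V_0}p\cdot v=0$.
\item If $V$ is a system of sites containing $V_0$, and $x\in D(V)$, then $V_x$ contains at most one element of $s\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[p]$ is parabolic, then $p\cdot v=0$ for some $v\in s\Pi$. If $[p]$ is conical, then there are $g_i\in\Gamma$ with $p\cdot g_io\to0$. Thus $g_i^{-1}p\cdot o\to0$, so the vectors $g_i^{-1}p$ tend to zero. Hence $p\cdot g_iu=g_i^{-1}p\cdot u\to0$. This proves (1).

For (2), consider distinct $v,w\in\Pi$. After applying an element of $\Gamma$, we may assume that $v$ is one of finitely many orbit representatives, and that $[w]$ lies in a fixed compact subset of $\Lambda-\{[v]\}$. The vectors $v+\hat w$ that arise then lie in a compact subset of $C$. By \eqref{Eqn:Disjoint}, $w_0$ is at least a constant $c\in(0,1]$, so $v+w-c(v+\hat w)\in\overline C$. It follows that there is a constant $K$, independent of the pair, with
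\[ K(v+w)-u\in\overline C. \]
Take $s>2K$. If $x\in D(V)$ and $sv,sw\in V_x$, then $x\cdot u\leq K\,x\cdot(v+w)=2K/s<1$. This contradicts $u\in V$.
\end{proof}

\section{Thin Voronoi regions}\label{Sec:Thin}

This section contains the main step of the argument. Throughout, we assume that $\Omega$ is non-empty.

We first choose a smooth family of horoballs centred in $\Omega$. Let $L_\Omega$ be the set of $v\in L$ with $[v]\in\Omega$. The orbit $\Gamma o$ accumulates only on $\Lambda$. So $go\cdot v\to\infty$ as $g$ leaves finite subsets of $\Gamma$, uniformly for $v$ in a compact subset of $L_\Omega$. Hence each orbit in $L_\Omega$ is discrete, and
\[ m(v)=\min_{g\in\Gamma}go\cdot v \]
is a positive, continuous, $\Gamma$-invariant function on $L_\Omega$, homogeneous of degree one. Since $o\cdot v\geq m(v)$, we obtain the following.

\begin{lemma}\label{Lem:Discrete}
A $\Gamma$-invariant subset of $L_\Omega$ is discrete if, for every $r$, it has only finitely many orbits on which $m\leq r$. \qed
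\end{lemma}

The projection $L_\Omega/\Gamma\to\Omega/\Gamma$ is a smooth bundle with fibre $(0,\infty)$, so it has a smooth section. That is, there is a smooth $\Gamma$-equivariant map
\[ \sigma\colon\Omega\to L_\Omega\quad\text{with}\quad[\sigma(\xi)]=\xi. \]
After multiplying by a smooth positive function, we may assume that $\mu=m\circ\sigma$ descends to a proper function $\Omega/\Gamma\to[1,\infty)$. Fix such a $\sigma$. Also fix a $\Gamma$-invariant set $V_0\subset\overline C$ satisfying conclusion (1) of Lemma~\ref{Lem:Cusps}.

For $\xi\in\Omega$ and $Y\subset\Omega$, define
\[ R(\xi,Y)=\{x\in C:x\cdot\sigma(\xi)\leq x\cdot v\text{ for all }v\in V_0\cup\sigma(Y)\}. \]
This is the cone over the Voronoi region that $\sigma(\xi)$ would have in competition with $V_0\cup\sigma(Y)$. It shrinks as $Y$ grows.

\begin{definition}
The set $Y$ \emph{separates at} $\xi$ if the identity is the only element $g\in\Gamma$ for which there is a vector $x$ with
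\[ x\in R(\xi,Y),\qquad gx\in R(\xi,Y),\qquad x\cdot\sigma(\xi)=gx\cdot\sigma(\xi). \]
\end{definition}

\begin{lemma}\label{Lem:Thin}
Let $\xi_0\in\Omega$, and let $O\subset\Omega$ be an open neighbourhood of $\xi_0$. There is a finite set $Y\subset O$ that separates at every point of some neighbourhood of $\xi_0$.
\end{lemma}

\begin{proof}
Suppose not. Let $Y_1\subset Y_2\subset\cdots$ be finite sets whose union is a dense subset of $O$. There are points $\xi_i\to\xi_0$, elements $g_i\neq1$, and vectors $x_i$, such that $x_i$ and $g_ix_i$ lie in $R(\xi_i,Y_i)$ and
\begin{equation}\label{Eqn:Tie}
x_i\cdot\sigma(\xi_i)=g_ix_i\cdot\sigma(\xi_i).
\end{equation}
Pass to a subsequence so that $\hat x_i\to z$ and $\widehat{g_ix_i}\to z'$, where $z,z'$ are non-zero vectors in $\overline C$. Write $a=\sigma(\xi_0)$. Taking limits, and using the continuity of $\sigma$, gives
\begin{equation}\label{Eqn:Limit}
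z\cdot a\leq z\cdot v\quad\text{for all }v\in V_0\cup\sigma(O),
\end{equation}
and the same holds for $z'$.

First we show that the elements $g_i$ do not escape to infinity. If $[z]\in\Lambda$, then $z\cdot a>0$ because $[z]\neq\xi_0$, while the infimum of $z\cdot v$ over $V_0$ is zero. This contradicts \eqref{Eqn:Limit}. Thus $[z]$ lies in $\HH^n\cup\Omega$, and so does $[z']$. By proper discontinuity, we may assume that $g_i=g\neq1$ for all $i$. Then $gz$ is a positive multiple of $z'$, and \eqref{Eqn:Tie} gives
\begin{equation}\label{Eqn:TieLimit}
z\cdot a=gz\cdot a.
\end{equation}

Next we show that $z$ and $gz$ lie over a common geodesic. Let $T$ be the image of the derivative of $\sigma$ at $\xi_0$. By \eqref{Eqn:Limit}, the smooth function $\xi\mapsto z\cdot\sigma(\xi)$ has a local minimum at $\xi_0$, so $z$ is orthogonal to $T$. Similarly $gz$ is orthogonal to $T$.

Since $\sigma$ takes values in $L$, we have $T\subset a^\perp$. Since $[\sigma(\xi)]=\xi$, the subspace $T$ has dimension $n-1$ and does not contain $a$. The form on $a^\perp$ is negative semi-definite with kernel $\RR a$, so it is negative definite on $T$. Hence $T^\perp$ is a plane of signature $(1,1)$. It has a basis $a,b$ of null vectors with $a\cdot b=1$. Write
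\[ z=\alpha a+\beta b,\qquad gz=\alpha'a+\beta'b. \]

Equation \eqref{Eqn:TieLimit} says that $\beta=\beta'$. Because $g$ preserves the form, $\alpha\beta=\alpha'\beta'$. If $\beta\neq0$, then $gz=z$. If $\beta=0$, then $z$ and $gz$ are both multiples of $a$. In either case $g$ fixes the point $[z]$ of $\HH^n\cup\Omega$. The action there is free, so this is a contradiction.
\end{proof}

The finite set in Lemma~\ref{Lem:Thin} can be taken arbitrarily close to $\xi_0$. This lets us pass from the local statement to a global one, even when the conformal boundary is not compact.

\begin{proposition}\label{Prop:Thin}
There is a $\Gamma$-invariant set $Y\subset\Omega$ that separates at every point of $\Omega$, and for which $\sigma(Y)$ has only finitely many orbits with $m\leq r$, for every $r$.
\end{proposition}

\begin{proof}
For each $\xi_0\in\Omega$, apply Lemma~\ref{Lem:Thin} with a neighbourhood $O$ on which $|\mu-\mu(\xi_0)|<1$. We obtain a finite set $Y(\xi_0)\subset O$ that separates throughout an open set $W(\xi_0)\ni\xi_0$. For each integer $k\geq1$, the set $\mu^{-1}[k,k+1]$ has compact image in $\Omega/\Gamma$. Cover this image by the images of finitely many sets $W(\xi_0)$ with $\mu(\xi_0)\in[k,k+1]$.

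Let $Y$ be the union of all $\Gamma$-translates of the corresponding sets $Y(\xi_0)$, over all $k$. The points chosen at stage $k$ have $\mu>k-1$, which gives the finiteness statement. Separation persists when $Y$ is enlarged. Since $V_0$ and $Y$ are invariant and $\sigma$ is equivariant, the set of points at which $Y$ separates is invariant. Thus it is all of $\Omega$.
\end{proof}

\section{Manifolds of infinite volume}\label{Sec:Infinite}

We can now prove the main theorem. It remains to add enough sites to fill out the ends of $M$, without losing separation.

\begin{theorem}\label{Thm:Main}
Let $M$ be a geometrically finite hyperbolic $n$-manifold of infinite volume. Then $M$ admits an embedded geometric triangulation, each of whose vertices is a cusp or a point of the conformal boundary. Any given point of the conformal boundary may be taken to be a vertex, so there are uncountably many such triangulations.
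\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Bowditch}, $\Omega$ is non-empty. Choose $\sigma$ as in Section~\ref{Sec:Thin}, and let $\xi_*\in\Omega$ be a lift of the given point. Let $V_0=\Gamma\sigma(\xi_*)\cup s\Pi$ be given by Lemma~\ref{Lem:Cusps}, and let $Y$ be given by Proposition~\ref{Prop:Thin}.

Exhaust $\Omega$ by compact sets $K_1\subset K_2\subset\cdots$. The function $\hat p\cdot\sigma(\zeta)$ is continuous, and vanishes when $[p]=\zeta$. So there is a finite set $Z_j\subset\Omega$ such that whenever $[p]\in K_j$, some $\zeta\in Z_j$ satisfies $\hat p\cdot j\sigma(\zeta)<1/j$. Set
\[ V=V_0\ \cup\ \sigma(Y)\ \cup\ \bigcup_{j\geq1}j\,\sigma(\Gamma Z_j). \]

We have $m\geq j$ on the $j$-th term of the last union. Hence $V\cap L_\Omega$ is discrete by Lemma~\ref{Lem:Discrete}. The rest of $V$ is $s\Pi$, which is also discrete. Condition \eqref{Eqn:Inf} holds over $\Lambda$ by Lemma~\ref{Lem:Cusps}, and over $\Omega$ by the choice of the sets $Z_j$. So $V$ is a system of sites.

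We claim that $V$ is separated. Suppose that $x\in D(V)$, and that $V_x$ contains distinct sites $v$ and $g^{-1}v$. By Lemma~\ref{Lem:Cusps}, they do not lie in $s\Pi$. So $v=j\sigma(\xi)$ for some $\xi\in\Omega$ and some $j\geq1$, and
\[ x\cdot\sigma(\xi)=gx\cdot\sigma(\xi)=1/j\leq1. \]
Both $x$ and $gx$ lie in $D(V)\subset C$, so both have product at least $1$ with every element of $V_0\cup\sigma(Y)$. Hence both lie in $R(\xi,Y)$. Since $Y$ separates at $\xi$, we have $g=1$, a contradiction.

Proposition~\ref{Prop:Sites} now gives an embedded geodesic triangulation. All sites are null, so it is geometric, and $\xi_*$ is one of its vertices. Each triangulation has only countably many vertices, so varying $\xi_*$ gives uncountably many triangulations.
\end{proof}

We end this section with a partial converse.

\begin{proposition}\label{Prop:Converse}
Suppose that $\Gamma$ is non-elementary, and that $\Omega/\Gamma$ is compact and non-empty. Then $M$ has a geometric triangulation with all vertices in $\Omega$ if and only if $\Gamma$ is convex cocompact.
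\end{proposition}

\begin{proof}
A convex cocompact group is geometrically finite and has no parabolic elements, so one direction follows from Theorem~\ref{Thm:Main}.

For the other, let $H\subset\HH^n$ be the convex hull of $\Lambda$, and let $S$ be the set of points at distance $1$ from $H$. Outward normal rays identify $S$ equivariantly with $\Omega$, so $S/\Gamma$ is compact. A simplex with vertices in $\Omega$ that meets $H$ must also meet $S$. By local finiteness, only finitely many orbits of simplices meet $H$. Each such simplex has closure disjoint from $\Lambda$, so it meets $H$ in a compact set. Thus $H/\Gamma$ is compact.
\end{proof}

\section{Vertices on a hypersurface}\label{Sec:Hypersurface}

In finite volume, a smooth hypersurface can take the place of the smooth family of horoballs. A point is now determined by its nearest point on the hypersurface and its distance only up to a choice of side, which is why the hypersurface is required to bound.

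\begin{theorem}\label{Thm:Hypersurface}
Let $M$ be a hyperbolic $n$-manifold of finite volume, closed or cusped. Let $\Sigma$ be a non-empty compact smooth hypersurface that is the boundary of a codimension zero submanifold of $M$. Then $M$ admits an embedded geodesic triangulation with finitely many simplices, whose vertices are the cusps of $M$ and finitely many points of $\Sigma$.
\end{theorem}

\begin{proof}
Let $\widetilde\Sigma\subset\HH^n$ be the preimage of $\Sigma$, choose $u\in\widetilde\Sigma$, and let $V_0=\Gamma u\cup s\Pi$ be given by Lemma~\ref{Lem:Cusps}. Choose increasing finite subsets of $\Sigma$ whose union is dense in $\Sigma$, and let $Y_i\subset\widetilde\Sigma$ be their preimages. Since $\Lambda=\bdy\HH^n$, each $V_i=V_0\cup Y_i$ is a system of sites. We claim that some $V_i$ is separated.

Suppose not. By Lemma~\ref{Lem:Cusps}, the failure does not occur at a cusp. So there are sites $y_i\in\widetilde\Sigma$, elements $g_i\neq1$, and points $x_i\in\HH^n$ such that
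\[ x_i\cdot y_i=g_ix_i\cdot y_i\leq\min\{x_i\cdot v,\ g_ix_i\cdot v\}\quad\text{for all }v\in V_i. \]
After applying elements of $\Gamma$ and passing to a subsequence, $y_i\to y\in\widetilde\Sigma$. If $\hat x_i$ accumulated at a null vector $p$, then $0<p\cdot y\leq p\cdot v$ for all $v\in V_0$, contrary to Lemma~\ref{Lem:Cusps}. The same applies to $g_ix_i$. So we may assume that $x_i\to x\in\HH^n$, and that $g_i=g\neq1$ is constant.

In the limit, $y$ is a nearest point of $\widetilde\Sigma$ to both $x$ and $gx$, and $d(x,y)=d(gx,y)$. Thus $x$ and $gx$ lie on the geodesic normal to $\widetilde\Sigma$ at $y$. They are distinct, so they lie on opposite sides of $y$. The segments from $y$ to $x$ and to $gx$ meet $\widetilde\Sigma$ only at $y$. Hence one of $x$ and $gx$ projects into the submanifold bounded by $\Sigma$, and the other projects outside it. But they project to the same point of $M$. This proves the claim.

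Apply Proposition~\ref{Prop:Sites}. By Lemma~\ref{Lem:Cusps}, each simplex has at most one ideal vertex, so it has a vertex in $\HH^n$. There are finitely many orbits of such vertices, and each lies in finitely many simplices by local finiteness.
\end{proof}

\section{Layering in a cusp}\label{Sec:Layering}

In this section, $M$ is cusped, has finite volume, and has dimension $n\geq3$. By Lemma~\ref{Lem:Cusps}, applied with $u\in\Pi$, the set $\Pi$ is a system of sites, as is any rescaling of its orbits. The cells are those of the Epstein--Penner decomposition, and there are finitely many orbits of them~\cite{EpsteinPenner}.

\subsection{Choosing a cover}
The first lemma is essentially the argument of~\cite{LST}.

\begin{lemma}\label{Lem:Cover}
After replacing $\Gamma$ by a subgroup of finite index, there is a separated system of sites $V$, consisting of one vector for each parabolic fixed point, whose cells are simplices. Moreover, we may assume that each cusp stabiliser is a lattice of translations.
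\end{lemma}

\begin{proof}
Up to the action of $\Gamma$, there are finitely many pairs of distinct elements of $\Pi$ that lie in a common cell. The entries of all elements of $\Gamma$ and of $\Pi$ lie in a finitely generated subring of $\RR$. Such a ring is residually finite, so it has a finite quotient in which the two vectors of each representative pair remain distinct. The same is then true for every translate of these pairs. The kernel of the reduction of $\Gamma$ preserves the residue of each vector, so $\Pi$ is separated for this kernel.

Pass further to a neat subgroup of finite index~\cite[Theorem~6.11]{Raghunathan}. In such a subgroup, no element has an eigenvalue that is a root of unity other than $1$. By Bieberbach's theorem, the rotational part of an element of a cusp stabiliser has finite order, so it is now trivial. Rename this subgroup $\Gamma$.

Finally, form $V$ by multiplying each $\Gamma$-orbit in $\Pi$ by its own constant close to $1$. Write $\lambda_v$ for the constant applied to $v$. Consider an $n$-cell for $\Pi$, defined by $x$. The finite set $\{\lambda_vv:v\in\Pi_x\}$ subdivides it, as in Lemma~\ref{Lem:Contact}, into $n$-cells defined by vectors $x'$ close to $x$. There is $\delta>0$ with $x\cdot v\geq1+\delta$ for all $v\in\Pi-\Pi_x$. So if the constants are close enough to $1$, these smaller cells are cells for $V$. Hence the cells for $V$ subdivide those for $\Pi$, and $V$ is separated.

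If a cell for $V$ is not a simplex, then its sites satisfy a linear relation, and every relation $\sum c_vv=0$ among them gives $\sum c_v/\lambda_v=0$. This is a non-trivial condition on the constants, because the vectors $v$ lie in distinct orbits. Choosing one relation for each dependent subset of each representative $\Pi_x$ gives finitely many conditions, and we choose constants that satisfy none of them.
\end{proof}

Let $\calT$ be the resulting geometric triangulation. Fix $v\in V$, let $G$ be its stabiliser, and let $N$ be the union of the simplices with vertex $[v]$. Since $V$ is separated, the translates of $N$ by distinct cosets of $G$ have disjoint interiors. So we are free to retriangulate $N$ in any $G$-invariant way that keeps the simplices on its boundary.

\subsection{Retriangulating the star of the cusp}
Use the upper half space model with $[v]=\infty$, so that $G$ is a lattice in $\RR^{n-1}$. Choose linear coordinates on $\RR^{n+1}$ in which $v=(0,0,1)$, and the null rays over $\RR^{n-1}$ are spanned by
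\[ w(z)=(1,z,|z|^2). \]
Translation by $\gamma\in G$ takes $w(z)$ to $w(z+\gamma)$. Adding a positive multiple of $v$ moves a point vertically upwards. We identify a linear functional $f$ with the polynomial
\[ f(z)=f(w(z))=\alpha+\langle\beta,z\rangle+t|z|^2, \]
and call $t=f(v)$ its \emph{leading coefficient}.

The boundary of $N$ consists of the faces opposite $\infty$. Call these the \emph{floor simplices}. They project to a $G$-invariant triangulation of $\RR^{n-1}$, with finitely many orbits of simplices. Let $Z$ be its vertex set. The site over $z\in Z$ is $w(z)/H(z)$, for a positive $G$-periodic function $H$ on $Z$.

Let $F$ be a floor simplex, and let $x\in D(V)$ define the cell that is the cone from $\infty$ over $F$. The polynomial $x\cdot w(z)$ has leading coefficient $1$. It is at least $H$ on $Z$, with equality exactly at the vertices of $F$. Thus the affine function $|z|^2-x\cdot w(z)$ is at most $|z|^2-H(z)$ on $Z$, with equality exactly at those vertices.

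Choose a unit vector $e$ such that $G+\RR e$ is dense in $\RR^{n-1}$. For small $\epsilon>0$, set
\[ h(z)=|z|^2-\epsilon\langle e,z\rangle^2-H(z)\quad(z\in Z),\qquad t_*=1-\epsilon. \]
For $\gamma\in G$, the difference $h(z+\gamma)-h(z)$ is affine in $z$. So the family of contact sets for $h$ with a given leading coefficient is $G$-invariant.

Let $f_F$ be the affine function that agrees with $h$ at the vertices of $F$. If $\epsilon$ is small enough, then $f_F<h$ on the rest of $Z$, for every $F$. Indeed, this holds when $\epsilon=0$, there are finitely many orbits of floor simplices, and for each of them quadratic growth leaves only finitely many points of $Z$ to check. Fix such an $\epsilon$.

For $0<t<t_*$, let $E_t$ be the set of functionals with $f\leq h$ on $Z$ and $f(v)\leq t$. The quadratic part of $h-f$ is positive definite whenever $f(v)<t_*$. So Lemma~\ref{Lem:Contact} applies to $A=w(Z)\cup\{v\}$, with height $h(z)$ at $w(z)$ and height $t$ at $v$. Refer to the polytopes spanned by its contact sets as \emph{$t$-cells}. Each floor simplex $F$ is a $t$-cell, defined by $f_F$.

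\begin{lemma}\label{Lem:Star}
The $n$-dimensional $t$-cells with positive leading coefficient fall into finitely many $G$-orbits, and their union is $N$. They can be subdivided to give a geometric triangulation $\calT_t$ of $\HH^n/\Gamma$ with finitely many simplices, agreeing with $\calT$ outside the translates of $N$.
\end{lemma}

\begin{proof}
Suppose $f\in E_t$ has $f(v)\geq0$. Completing the square gives
\[ h(z)-f(z)=q(z-z_f)+c-H(z), \]
where $q$ is a quadratic form with eigenvalues in $[t_*-t,1]$. Compare a contact point with the point of $Z$ nearest to $z_f$. Since $H$ is bounded and $Z$ is periodic, we find that the contact point lies within a distance of $z_f$ that is bounded independently of $f$. So there are finitely many orbits of these $t$-cells, and they are locally finite.

Every vector of $C$ can be written as $y+sv$, where $y$ lies in the cone on a floor simplex $F$ and $s\in\RR$. It represents a point of $N$ exactly when $s\geq0$. Suppose $f\in E_t$ is maximal at $y+sv$. Since $f_F$ is maximal at $y$ and $f_F(v)=0$,
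\[ f(y)+sf(v)\geq f_F(y)\geq f(y). \]
Thus $sf(v)\geq0$, and so each $t$-cell with positive leading coefficient lies in $N$.

Conversely, suppose $y$ is interior to the cone on $F$, and $s>0$. Then $y+sv$ is a strictly positive combination of a basis contained in $A$. So evaluation at $y+sv$ has compact superlevel sets on $E_t$, and it attains its maximum at some $f$. We have $f(v)\geq0$ by the above. If $f(v)=0$, then the displayed inequalities are equalities, and $f_F$ is also maximal at $y+sv$. This would place $y+sv$ in the cone on $F$, which is false. So $f(v)>0$. Such points are dense in $N$, so by local finiteness the $n$-dimensional $t$-cells with positive leading coefficient cover $N$.

By Lemma~\ref{Lem:Contact}, these cells meet each other, and the floor simplices, in common faces. Order their vertices by taking $\infty$ first, followed by the lexicographic order on $\RR^{n-1}$. This order is $G$-invariant. The pulling triangulations give a $G$-invariant triangulation of $N$ with the same floor simplices. Copy it to the translates of $N$.
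\end{proof}

\subsection{Infinitely many layers}
It remains to show that new simplices keep appearing as $t$ increases to $t_*$. This is where the choice of $e$ is used.

\begin{lemma}\label{Lem:Layers}
For every $t\in(0,t_*)$, there is a functional $f$ with $f\leq h$ on $Z$ and leading coefficient in $[t,t_*)$, such that the vectors $w(z)$ with $f(z)=h(z)$ span $\RR^{n+1}$.
\end{lemma}

\begin{proof}
The $t$-cells in Lemma~\ref{Lem:Star} that miss $\infty$ have bounded height, so one of the $n$-dimensional cells there has $\infty$ as a vertex. Its functional $f$ has leading coefficient $t$, and its contact set $S\subset Z$ affinely spans $\RR^{n-1}$. If $w(S)$ spans $\RR^{n+1}$, we are done.

Otherwise, some non-zero functional $k$ vanishes on $w(S)$. It is not affine, so we may scale it to have leading coefficient $1$. Let $s$ be the largest number in $[0,t_*-t]$ for which $f+sk\leq h$ on $Z$. If $s<t_*-t$, then all but finitely many of these inequalities remain strict for slightly larger $s$. So $f+sk$ has a contact point $z$ with $k(z)>0$. Together, $w(z)$ and $w(S)$ span $\RR^{n+1}$, and again we are done.

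Suppose finally that $s=t_*-t$. Then
\[ h(z)-(f+sk)(z)=q(z)+\langle\beta,z\rangle+c-H(z),\qquad q(z)=\epsilon\bigl(|z|^2-\langle e,z\rangle^2\bigr). \]
This is non-negative on $Z$ and zero on $S$. The form $q$ is positive semi-definite, with kernel $\RR e$. Every point of the line $\RR e$ is within a bounded distance of $Z$, so non-negativity forces $\langle\beta,e\rangle=0$. We may therefore rewrite the expression as $q(z-z_0)+c'-H(z)$.

For each $z\in Z$, density of $G+\RR e$ gives $\inf_{\gamma\in G}q(z+\gamma-z_0)=0$. As $H$ is periodic, it follows that $c'\geq H(z)$. Hence $q(z-z_0)=0$ for all $z\in S$, and $S$ lies in a line. But $S$ affinely spans $\RR^{n-1}$, and $n-1\geq2$. This is a contradiction.
\end{proof}

\begin{theorem}\label{Thm:Virtual}
Let $M$ be a cusped hyperbolic $n$-manifold of finite volume, with $n\geq3$. Then some finite cover of $M$ admits geometric triangulations with arbitrarily large finite numbers of simplices.
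\end{theorem}

\begin{proof}
Pass to the cover of Lemma~\ref{Lem:Cover}. By Lemma~\ref{Lem:Layers}, there are functionals $f_1,f_2,\dots$ as in that lemma whose leading coefficients $t_1<t_2<\cdots$ lie in $(0,t_*)$. If $t_j<t<t_*$, then $f_1,\dots,f_j$ define $n$-dimensional $t$-cells in $N$. An $n$-dimensional cell determines its functional, and translation by $G$ preserves leading coefficients, so these cells lie in distinct $G$-orbits. Distinct translates of $N$ have disjoint interiors, so the cells also lie in distinct $\Gamma$-orbits. Hence the triangulation $\calT_t$ of Lemma~\ref{Lem:Star} has at least $j$ simplices.
\end{proof}

\end{document}
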